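\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ra}{\rightarrow}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\title[Entire connections]{Entire connections on manifolds with a circle action and on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\nabla)$ be a real-analytic Koszul manifold. The connection is called entire if its adapted complex structure exists on all of $TM$. For compact Riemannian manifolds this is a very restrictive condition, and entire connections in general have been regarded as rare. We show that they are abundant. Every compact manifold with a fixed point free circle action carries an entire connection for which $TM$ is Kobayashi hyperbolic. On a circle bundle, the geodesics can be made to project to those of any given real-analytic connection on the base. In particular, every finitely presented group is the fundamental group of a compact manifold with an entire connection, and all exotic $7$-spheres carry such connections. We also prove that every Lie group has an entire left invariant connection. Finally, we give a metric on the $2$-torus whose adapted complex structure has monodromy.
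\end{abstract}

\maketitle

\section{Introduction}

A real-analytic manifold $M$ has many complexifications, but a real-analytic Koszul connection $\nabla$ selects one. On a neighborhood of the zero section of $TM$ there is a unique complex structure in which the tangent bundle of each geodesic is a holomorphic curve. This is the \emph{adapted complex structure} (ac-structure). It was introduced for Riemannian metrics in \cite{LSz91}, \cite{Sz91} and, in an equivalent form, in \cite{GS91}. It was extended to connections in \cite{Bi03}, \cite{Sz04}. When it exists on all of $TM$, the connection is called \emph{entire}. The basic existence problem is to decide which manifolds carry an entire connection.

For the Levi-Civita connection of a compact Riemannian manifold there are strong obstructions. An entire metric has nonnegative sectional curvature \cite{LSz91}, so $\pi_1(M)$ is virtually abelian. Its geodesic flow has zero entropy \cite{SS24}, and a simply connected $M$ must be rationally elliptic \cite{Ch24}. Burns conjectured that $TM$ is then an affine algebraic variety, and Song \cite{S26} proved this outside a hypersurface.

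Outside the Riemannian case the supply of examples has also been small. Flat connections are entire. The canonical connection of a Lie group is entire precisely when no operator $ad_x$ has a nonzero real eigenvalue \cite{Sz04}, which rules out the noncompact semisimple groups. Many natural left invariant metrics fail to be entire as well \cite{HI03}, \cite{HI09}, \cite{ABI18}. In view of this scarcity, Forman and Sz\H oke \cite{FSz26} study a weaker property, $\mathcal P$-completeness, which asks only that the bundle of $(1,0)$ vectors extend to $TM$ as a complex polarization. They prove it for the canonical connection of every Lie group and for several families of left invariant connections. Forman \cite{F26} adds examples on solvable groups of dimension $3$.

The purpose of this paper is to show that entire connections are in fact plentiful. We prove that \emph{every compact manifold with a fixed point free circle action carries an entire connection}, and that \emph{every Lie group carries an entire left invariant connection}. On a circle bundle the unparametrized geodesics of the base can be prescribed arbitrarily. Thus the restrictions on the fundamental group and on the rational homotopy type, as well as algebraicity, all fail for Koszul connections. To our knowledge even $\mathcal P$-complete connections were not known on manifolds of such general topology.

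The construction rests on the equation $\ddot\eta=-a\dot\eta^2$. Its real solutions continue holomorphically along the whole imaginary axis, as observed and used in \cite[Sect.~12]{FSz26}. They also satisfy $|\im\eta|<\pi/2a$ there, whatever the initial velocity. We arrange that each geodesic is governed by two such equations. For large $a$ all imaginary geodesics are then trapped in a thin complexification of $M$, and a thin complexification always exists. The flat prototype is the quotient of a convex cone, as studied by Koszul \cite{K68} and Vey \cite{V70}. Encoding a projective structure by a connection on a cone goes back to Thomas \cite{T26}. We obtain the complex structure from the polar map, following \cite{Sz04}, \cite{Bi03}, \cite{L19}, \cite{FSz26}.

The connections produced in this way are geodesically incomplete, as they must be when $TM$ is hyperbolic. Our results therefore do not bear on the classification of entire Riemannian metrics. Nor do they settle the existence problem for compact manifolds without a circle action, such as hyperbolic $3$-manifolds.

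The paper is organized as follows. Sect.~\ref{S:polar} recalls the polar map. In Sect.~\ref{S:cones} we treat a model case: the Lorentzian cone over any compact real-analytic Riemannian manifold is entire after rescaling, and its tangent bundle is an explicit Stein domain (Theorem~\ref{T:cone}).

Sect.~\ref{S:killing} contains the general construction (Theorem~\ref{T:main}). In Sect.~\ref{S:compact} we apply it to compact manifolds. Theorem~\ref{T:circle} is the existence theorem, together with a converse for connections of this type. Theorem~\ref{T:lift} lifts an arbitrary connection to an entire one, and Corollary~\ref{C:topology} lists topological consequences.

Sect.~\ref{S:lie} treats Lie groups (Theorem~\ref{T:lie}). Sect.~\ref{S:monodromy} is independent of the rest. It gives an explicit example in which analytic continuation of the ac-structure depends on the path, a possibility raised in the introduction of \cite{FSz26}.

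\section{Adapted complex structures and polar maps}\label{S:polar}

\subsection{Notations}
Manifolds are connected and connections are real-analytic, unless stated otherwise. For $v\in TM$ let $\gamma_v:I_v\ra M$ be the maximal geodesic with $\dot\gamma_v(0)=v$, and put
\[
\Omega_v:I_v+i\bR\ra TM,\qquad t+is\mapsto s\dot\gamma_v(t).
\]
An ac-structure on a fiberwise star-shaped neighborhood of the zero section is a complex structure for which every $\Omega_v$ is holomorphic on the preimage of that neighborhood. It depends only on the parametrized geodesics, and it is unique \cite{Sz04}, \cite{Bi03}. In particular, the differential of an affine transformation of an entire connection is a biholomorphism of $TM$.

\subsection{The polar map}
Let $M\ra Z$ be a maximally totally real, real-analytic immersion into a complex manifold. We omit it from the notation. Suppose that each $\gamma_v$, as a curve in $Z$, extends holomorphically to a neighborhood of $[0,i]$. The \emph{polar map} is
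\[
\psi:TM\ra Z,\qquad \psi(v)=\gamma_v(i).
\]
We identify $T_v(TM)$ with the space of Jacobi fields along $\gamma_v$.

\begin{prop}[{\cite[Sects.~2.2 and 5]{FSz26}}]\label{P:polar}
\
\begin{enumerate}
\item[a)] If $\psi$ is a local diffeomorphism, then $\nabla$ is entire, and its ac-structure is the pull back of the complex structure of $Z$.
\item[b)] If $\nabla$ extends to a holomorphic connection on $Z$, then $\psi$ is real-analytic. Moreover $d\psi_v(Y)=Y(i)$, where the Jacobi field $Y$ is continued holomorphically along $[0,i]$.
\end{enumerate}
\end{prop}

Part a) holds because $\psi(\Omega_v(\zeta))=\gamma_v(\zeta)$. Part b) is the analytic dependence of solutions of holomorphic differential equations on their initial conditions.

\begin{lemma}\label{L:scalar}
Let $a>0$. The solution of $\ddot\eta=-a\dot\eta^2$ with $\eta(0)=\eta_0\in\bR$, $\dot\eta(0)=b\in\bR$ is holomorphic in a neighborhood of $i\bR$ and satisfies $|\im\eta|<\pi/2a$ there. The map $(\eta_0,b)\mapsto\eta(i)$ is a diffeomorphism of $\bR^2$ onto the strip $|\im\eta|<\pi/2a$, and $\im\eta(i)=a^{-1}\arctan ab$.
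\end{lemma}

\begin{proof}
We have $\eta(s)=\eta_0+a^{-1}\log(1+abs)$ on the set $\re(1+abs)>0$. In particular
\[
\eta(i)=\eta_0+\frac1{2a}\log(1+a^2b^2)+\frac ia\arctan ab.\qedhere
\]
\end{proof}

\section{Lorentzian cones}\label{S:cones}

Let $(N,h)$ be a compact real-analytic Riemannian manifold. For some $r>0$ its ac-structure exists on $T^rN=\{z\in TN:|z|<r\}$ \cite{Sz91}. This manifold is Stein, and $|z|$ is plurisubharmonic on it \cite{LSz91}.

\begin{theorem}\label{T:cone}
Let $a=\pi/2r$. The Lorentzian metric $e^{2a\rho}(h-d\rho^2)$ on $\bR\times N$ is entire. Its tangent bundle is biholomorphic to the Stein domain
\[
\mathcal U=\{(\rho,z)\in\bC\times T^rN:\ |\im\rho|+|z|<r\}.
\]
The Levi-Civita connection descends to an entire connection on $S^1\times N$.
\end{theorem}

\begin{proof}
Write the velocity of a curve as $p\,\partial_\rho+w$ with $w\in TN$. The geodesic equations are
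\[
\dot p=-a(p^2+|w|^2),\qquad \nabla^h_s w=-2apw.
\]
So a geodesic has the form $(\rho(s),\gamma(\sigma(s)))$, where $\gamma$ is a unit speed geodesic of $N$, and both $\eta=\rho\pm\sigma$ satisfy $\ddot\eta=-a\dot\eta^2$. By Lemma~\ref{L:scalar} the polar map with values in $\bC\times T^rN$ is defined everywhere. Explicitly,
\[
\psi(\rho_0,p,w)=\big(\rho_0+\kappa,\ \Omega_w(\lambda)\big),\qquad
\kappa=\frac{L_++L_-}2,\quad \lambda=\frac{L_+-L_-}{2|w|},
\]
where $L_\pm=a^{-1}\log(1+ia(p\pm|w|))$. By parity, $\kappa$ and $\lambda$ are real-analytic functions of $(p,|w|^2)$. Also $\im\lambda>0$.

We factor $\psi$ into two maps. The first sends $(p,w)$ to $(q,z)=(\im\kappa,(\im\lambda)w)$, so that
\[
q\pm|z|=a^{-1}\arctan a(p\pm|w|).
\]
It is a fiberwise diffeomorphism onto $\{|q|+|z|<r\}$. Its inverse is given by the same formula with $\tan$ in place of $\arctan$, and is again analytic by parity. The second map adds $\re\kappa$ to $\rho_0$ and moves $z$ by the geodesic flow for time $\re\lambda/\im\lambda$. These two amounts are analytic functions of $q$ and $|z|^2$, which the second map preserves. So it is a diffeomorphism too.

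Hence $\psi$ is a diffeomorphism onto $\mathcal U$, and Proposition~\ref{P:polar}~a) applies. The domain $\mathcal U$ is a sublevel set of a continuous plurisubharmonic function on a Stein manifold, so it is Stein. Translations in $\rho$ are homotheties and therefore preserve the connection, which gives the last claim.
\end{proof}

When $h$ has constant curvature $-1$ and $a=1$, the cone is flat and the universal cover of $\mathcal U$ is the tube domain over the forward light cone.

\section{Connections attached to a Killing field}\label{S:killing}

\subsection{The connections $\nabla^a$}\label{Ss:data}
Let $(M,g)$ be a real-analytic Riemannian manifold of dimension $n\ge2$. Let $\xi$ be a Killing field of unit length, with flow $\Phi_\rho$, and put $\cH=\xi^\perp$. A \emph{transversal connection} is a $\Phi$-invariant real-analytic connection $D$ on the vector bundle $\cH$ such that $D_\xi w=[\xi,w]$ for all sections $w$ of $\cH$. It need not preserve $g$. One example is
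\begin{equation}\label{E:D0}
D_{p\xi+w}w'=p[\xi,w']+\mathrm{pr}_{\cH}\nabla^g_ww'.
\end{equation}

We work in one of two cases.
\begin{enumerate}
\item[(C)] $M$ is compact. Let $Z$ be a complexification of $M$ to which $g,\xi,D$ extend holomorphically. By \cite{G58} we may take $Z$ relatively compact in a Stein manifold.
\item[(L)] $M$ is a simply connected Lie group and $g,\xi,D$ are left invariant. Let $Z$ be the simply connected complex Lie group with the complexified Lie algebra, and $M\ra Z$ the canonical immersion. The data extend to $Z$ by left invariance.
\end{enumerate}

For $a>0$ and vector fields $X=p\xi+w$, $X'=p'\xi+w'$ with $w,w'\in\cH$, put
\begin{equation}\label{E:hat}
\widehat\nabla_XX'=(Xp')\xi+D_Xw'+a\big((pp'+g(w,w'))\xi+pw'+p'w\big).
\end{equation}
Let $\nabla^a$ be the torsion free connection with the same geodesics:
\[
\nabla^a_XX'=\tfrac12\big(\widehat\nabla_XX'+\widehat\nabla_{X'}X+[X,X']\big).
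\]
It is $\Phi$-invariant and extends holomorphically to $Z$. Since $\widehat\nabla_X\xi=aX$ and $\widehat\nabla_\xi X=[\xi,X]+aX$, we have
\begin{equation}\label{E:radiant}
\nabla^a\xi=a\Id.
\end{equation}
A curve with velocity $p\xi+w$ is a geodesic if and only if
\begin{equation}\label{E:geod}
\dot p=-a(p^2+|w|^2),\qquad D_sw=-2apw.
\end{equation}

\begin{theorem}\label{T:main}
In cases \textup{(C)} and \textup{(L)} there is an $a_0$ with the following property. For every $a\ge a_0$ the polar map of $\nabla^a$ is defined on all of $TM$ and is a local diffeomorphism into $Z$. In particular $\nabla^a$ is entire.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Totally geodesic surfaces}
Let $S$ be the unit sphere bundle of $\cH$, so $\dim S=2n-2$. It is compact in case (C) and compact modulo left translations in case (L). Put
\[
\mu(u)=-\tfrac12(D_ug)(u,u),\qquad u\in S.
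\]
For $u\in S$ let $c_u$ be the curve tangent to $\cH$ with
\[
c_u'(0)=u,\qquad D_{c'_u}c'_u=\mu(c'_u)\,c'_u.
\]
The choice of $\mu$ makes these equations define a real-analytic vector field on $S$. This field is complete and commutes with the lift of $\Phi$. We obtain a real-analytic action of $\bR^2$ on $S$,
\[
(\rho,\sigma)\cdot u=d\Phi_\rho(c_u'(\sigma)).
\]
The action is locally free, because its generators at $u$ project to $\xi$ and $u$. Define
\[
F_u(\rho,\sigma)=\Phi_\rho(c_u(\sigma)),\qquad \mu_u(\sigma)=\mu(c'_u(\sigma)).
\]
For real $\rho_0,\sigma_0$ and $u'=(\rho_0,\sigma_0)\cdot u$ we have
\begin{equation}\label{E:shift}
F_u(\rho_0+\rho,\sigma_0+\sigma)=F_{u'}(\rho,\sigma),\qquad \mu_u(\sigma_0+\sigma)=\mu_{u'}(\sigma).
\end{equation}
None of these objects depends on $a$.

\begin{lemma}\label{L:thin}
There are $\ve,C>0$ with the following properties.
\begin{enumerate}
\item[a)] Each $F_u$ extends holomorphically to a map
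\[
B=\{(\rho,\sigma)\in\bC^2:|\im\rho|<\ve,\ |\im\sigma|<\ve\}\ra Z.
\]
Each $\mu_u$ extends holomorphically to $|\im\sigma|<\ve$, with $|\mu_u|\le C$. The extensions are jointly real-analytic in $u$ and the complex variables.
\item[b)] The map $\Xi(q,\tau,u)=F_u(iq,i\tau)$ is a local diffeomorphism from $(-\ve,\ve)\times(0,\ve)\times S$ to $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By analyticity and compactness, the extensions and the bound exist on a polydisc about the origin whose radius does not depend on $u$. By \eqref{E:shift} they exist on the polydisc of the same radius about every real point. These extensions agree on overlaps by the identity theorem.

b) The map $\Xi$ is real-analytic on $(-\ve,\ve)^2\times S$. For $\tau=0$ it is constant along the fibers of $S\ra M$, which have dimension $n-2$. So in local coordinates its Jacobian determinant is $\tau^{n-2}\delta(q,\tau,u)$, with $\delta$ real-analytic. If $u$ lies over $x$, then $\delta(0,0,u)$ is a nonzero multiple of the determinant formed by a basis of $T_xM$ and the vectors
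\[
J\xi,\ Ju,\ Ju_1,\dots,Ju_{n-2}.
\]
Here $J$ is the complex structure of $Z$, and the $u_j$ form a basis of $u^\perp\subset\cH_x$. This determinant is not zero, because $M$ is maximally totally real. By compactness we may decrease $\ve$ so that $\delta$ has no zeros.
\end{proof}

The field $W=\partial_\sigma F_u$ satisfies $D_{\partial_\rho}W=0$ and $D_{\partial_\sigma}W=\mu_uW$, while $\partial_\rho F_u=\xi$. By \eqref{E:geod}, the curve $F_u(\rho(s),\sigma(s))$ is therefore a geodesic of $\nabla^a$ if and only if
\begin{equation}\label{E:plane}
\ddot\rho=-a(\dot\rho^2+\dot\sigma^2),\qquad
\ddot\sigma=-\mu_u(\sigma)\dot\sigma^2-2a\dot\rho\dot\sigma .
\end{equation}
Every tangent vector has the form $p\xi+\beta u$ with $\beta\ge0$ and $u\in S$, so every geodesic arises in this way.

\subsection{Separation of the geodesic equation}
From now on let
\[
a\ge a_0:=\max(4C,\,5/\ve).
\]
Fix $u\in S$ and write $\mu$ for $\mu_u$.

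\begin{lemma}\label{L:riccati}
The equation
\begin{equation}\label{E:riccati}
m'=a(1-m^2)+\mu m
\end{equation}
has holomorphic solutions $m_+$, $m_-$ on the strip $|\im\sigma|<\ve$ that are real on $\bR$ and satisfy $|m_\pm\mp1|\le1/4$.
\end{lemma}

\begin{proof}
For $m=1+\nu$ the equation reads
\[
\nu'+2a\nu=R(\nu),\qquad R(\nu)=\mu(1+\nu)-a\nu^2.
\]
Consider the holomorphic functions $\nu$ on the strip that are real on $\bR$ and satisfy $|\nu|\le1/4$. They form a complete metric space in the supremum norm. On it define
\[
(\mathcal K\nu)(\sigma)=\int_0^\infty e^{-2at}R(\nu)(\sigma-t)\,dt .
\]
Since $C\le a/4$, we have $|R(\nu)|\le3a/8$ and $|R(\nu_1)-R(\nu_2)|\le(3a/4)|\nu_1-\nu_2|$. So $|\mathcal K\nu|\le3/16$, and $\mathcal K$ is a contraction. Its fixed point gives $m_+$.

If $\widetilde m_+$ is the solution obtained in this way for the coefficient $-\mu(-\sigma)$, put $m_-(\sigma)=-\widetilde m_+(-\sigma)$.
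\end{proof}

Define holomorphic functions on $B$, real on $\bR^2$, by
\[
\eta_\pm=\rho+\int_0^\sigma m_\pm,\qquad
\Sigma(\sigma)=\frac{\eta_+-\eta_-}2=\int_0^\sigma\frac{m_+-m_-}2 .
\]

\begin{lemma}\label{L:flat}
\
\begin{enumerate}
\item[a)] The pair $(\eta_+,\eta_-)$ is a holomorphic coordinate system on $B$. It maps $\bR^2$ onto $\bR^2$, and its image contains
\[
U=\{|\im\eta_+|<\pi/2a,\ |\im\eta_-|<\pi/2a\}.
\]
The numbers $\im\Sigma(\sigma)$ and $\im\sigma$ have the same sign.
\item[b)] In these coordinates, \eqref{E:plane} becomes $\ddot\eta_\pm=-a\dot\eta_\pm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $|\Sigma'-1|\le1/4$ on a convex strip. Hence $\Sigma$ is injective, $\Sigma'\ne0$, and
\[
|\im(\Sigma(\sigma)-\sigma)|\le\tfrac14|\im\sigma|.
\]
This gives the coordinate property and the statement on signs.

Let $(\eta_+,\eta_-)\in U$ and $\zeta=(\eta_+-\eta_-)/2$. Then
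\[
\tfrac43|\im\zeta|<\frac{2\pi}{3a}<\ve .
\]
The map $\sigma\mapsto\zeta+\sigma-\Sigma(\sigma)$ is a contraction of the closed strip $|\im\sigma|\le\frac43|\im\zeta|$ into itself. Its fixed point solves $\Sigma(\sigma)=\zeta$. For $\rho=\eta_+-\int_0^\sigma m_+$ we get
\[
|\im\rho|<\frac{\pi}{2a}+\frac54\cdot\frac{2\pi}{3a}=\frac{4\pi}{3a}<\ve .
\]
So $(\rho,\sigma)\in B$, and this point is real when $\eta_\pm$ are real.

b) Let $m=m_\pm$ and $\eta=\eta_\pm$. By \eqref{E:plane} and \eqref{E:riccati},
\begin{align*}
\ddot\eta&=\ddot\rho+m\ddot\sigma+m'\dot\sigma^2\\
&=-a(\dot\rho^2+\dot\sigma^2)-m(\mu\dot\sigma^2+2a\dot\rho\dot\sigma)+(a-am^2+\mu m)\dot\sigma^2\\
&=-a(\dot\rho+m\dot\sigma)^2=-a\dot\eta^2 .
\end{align*}
The converse follows because $m_+\ne m_-$.
\end{proof}

\subsection{The polar map is a local diffeomorphism}
By Lemmas \ref{L:scalar} and \ref{L:flat}, the solution of \eqref{E:plane} with real initial data $y=(\rho,\sigma,\dot\rho,\dot\sigma)\in T\bR^2$ extends holomorphically to a neighborhood of $i\bR$, with values in $B$. Denote its value at $s=i$ by $\chi_u(y)$. The same lemmas show that $\chi_u:T\bR^2\ra B$ is a diffeomorphism onto its image. The map $\chi_u(y)$ is real-analytic in $(u,y)$, since the coefficients of \eqref{E:plane} are.

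Composing with $F_u$, we see that every geodesic extends holomorphically to a neighborhood of $i\bR$, with values in $Z$. So $\psi$ is defined on $TM$, it is real-analytic by Proposition~\ref{P:polar}~b), and
\begin{equation}\label{E:factor}
\psi(dF_u(y))=F_u(\chi_u(y)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It remains to show that $d\psi_v$ is invertible for each $v\in TM$.

\emph{Case 1: $v=p\xi+\beta u_0$ with $\beta>0$.} Put $y_0=(0,0,p,\beta)$. Choose a small submanifold $\mathcal T\subset S$ of dimension $2n-4$ through $u_0$, transversal to the orbit $\bR^2\cdot u_0$. The map
\begin{equation}\label{E:box}
\mathcal T\times\bR^2\ra S,\qquad(u,\rho,\sigma)\mapsto(\rho,\sigma)\cdot u
\end{equation}
is a local diffeomorphism at $(u_0,0,0)$. By equivariance it is one at every $(u_0,\rho,\sigma)$. We now consider three maps.

First,
\[
(u,y)\mapsto dF_u(y)=\dot\rho\,\xi+\dot\sigma\,\big((\rho,\sigma)\cdot u\big)
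\]
is a local diffeomorphism $\mathcal T\times T\bR^2\ra TM$ at $(u_0,y_0)$, because $\beta>0$. It sends $(u_0,y_0)$ to $v$.

Second, $(u,y)\mapsto(u,\chi_u(y))$ is a local diffeomorphism $\mathcal T\times T\bR^2\ra\mathcal T\times B$, because each $\chi_u$ is one. Let $\chi_{u_0}(y_0)=(\rho_1,\sigma_1)$. The initial velocities $b_\pm=\dot\eta_\pm(0)=p+m_\pm(0)\beta$ satisfy $b_+>b_-$. Therefore
\[
\im\Sigma(\sigma_1)=\frac1{2a}(\arctan ab_+-\arctan ab_-)>0,
\]
and so $\im\sigma_1>0$.

Third, by \eqref{E:shift},
\[
F_u(\rho,\sigma)=\Xi\big(\im\rho,\ \im\sigma,\ (\re\rho,\re\sigma)\cdot u\big).
\]
By Lemma~\ref{L:thin}~b) and \eqref{E:box}, this is a local diffeomorphism $\mathcal T\times B\ra Z$ at $(u_0,\rho_1,\sigma_1)$.

In view of \eqref{E:factor}, $\psi$ is a local diffeomorphism at $v$.

\emph{Case 2: $v=p\,\xi(x)$.} Here $\gamma_v(s)=\Phi_{\rho(s)}(x)$ with $e^{a\rho(s)}=1+aps$. Since $\nabla^a$ is torsion free, \eqref{E:radiant} shows that its curvature satisfies $R(\cdot,\cdot)\xi=0$. So the Jacobi fields along $\gamma_v$ are the fields whose second covariant derivative vanishes.

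A field $X$ transported by the flow along the orbit of $x$ satisfies $\nabla^a_\xi X=\nabla^a_X\xi=aX$. Hence $e^{-a\rho}X$ is parallel. The Jacobi fields are therefore
\[
Y(s)=e^{-a\rho(s)}\,d\Phi_{\rho(s)}(A_0+sA_1),\qquad A_0,A_1\in T_xM.
\]
This formula continues holomorphically to $s=i$. Indeed $|\im\rho(s)|<\ve$ on $[0,i]$, so the complex trajectory of $\xi$ through $x$ exists there by Lemma~\ref{L:thin}~a). Along it, the differential of the holomorphic flow is invertible. Thus $Y(i)=0$ forces $A_0+iA_1=0$, that is, $Y=0$. By Proposition~\ref{P:polar}~b), $d\psi_v$ is injective, hence invertible.

Proposition~\ref{P:polar}~a) now shows that $\nabla^a$ is entire.
\end{proof}

\section{Compact manifolds}\label{S:compact}

\subsection{Circle actions}
Call a torsion free connection \emph{conical} if there is a vector field $\xi_0$ with $\nabla\xi_0=\Id$ whose flow preserves $\nabla$. By \eqref{E:radiant}, $\nabla^a$ is conical with $\xi_0=\xi/a$.

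\begin{theorem}\label{T:circle}
For a compact smooth manifold $M$ of dimension at least $2$, the following are equivalent.
\begin{enumerate}
\item[a)] $M$ admits a smooth circle action without fixed points.
\item[b)] For a compatible real-analytic structure, $M$ admits an entire conical connection for which $TM$ is Kobayashi hyperbolic.
\end{enumerate}
In \textup{b)} one can arrange that $TM$ has a bounded holomorphic immersion into some $\bC^k$.
\end{theorem}

\begin{proof}
a) $\Rightarrow$ b). By \cite{I95} there is a real-analytic structure on $M$ in which the action is real-analytic. Let $\xi$ be its generator. By \cite{G58} there is a real-analytic Riemannian metric on $M$. Average it over the circle and divide the result by $|\xi|^2$. Then $\xi$ is a Killing field of unit length. With $D$ as in \eqref{E:D0} we are in case (C), so $\nabla^a$ is entire for large $a$.

The polar map is a holomorphic immersion of $TM$ into $Z$. As $Z$ is relatively compact in a Stein manifold, it embeds as a bounded subset of some $\bC^k$. A bounded holomorphic immersion bounds the Kobayashi--Royden metric from below, locally uniformly. Hence $TM$ is hyperbolic.

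b) $\Rightarrow$ a). Let $\varphi_t$ be the flow of $\xi_0$. The maps $d\varphi_t$ are biholomorphisms of $TM$ that restrict to $\varphi_t$ on the zero section. They preserve the Kobayashi--Royden metric, which on compact subsets of a hyperbolic manifold is comparable to a Hermitian metric \cite{R71}. Therefore the differentials of the maps $\varphi_t:M\ra M$, $t\in\bR$, are uniformly bounded, and so are their inverses.

The orbit map of a frame embeds the Lie group of affine transformations as a closed submanifold of the frame bundle \cite[Chs.~I and II]{Ko72}. So the closure of $\{\varphi_t\}$ in this group is a compact torus $T$.

At a zero of $\xi_0$ we would have $d\varphi_t=e^t\Id$, which is unbounded. Hence $T$ has no fixed points. It has finitely many isotropy groups, all of smaller dimension than $T$. A circle in $T$ that lies in none of them acts without fixed points.
\end{proof}

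\subsection{Lifting an arbitrary connection}

\begin{theorem}\label{T:lift}
Let $\nabla^N$ be any real-analytic connection on a compact manifold $N$ of positive dimension, and let $\pi:M\ra N$ be a real-analytic principal circle bundle. Then $M$ carries an entire connection $\nabla$ whose nonvertical geodesics project, up to parametrization, precisely to arcs of geodesics of $\nabla^N$.

If two entire connections obtained in this way are affinely equivalent, then the connections on the bases are projectively equivalent.
\end{theorem}

\begin{proof}
Choose $g$ and $\xi$ as in the previous proof. Identify $\cH$ with $\pi^*TN$, and let $D=\pi^*\nabla^N$. Horizontal lifts of vector fields on $N$ commute with $\xi$ and are $D$-parallel along the fibers. So $D$ is a transversal connection. Take $\nabla=\nabla^a$ with $a\ge a_0$. The second equation in \eqref{E:geod} says that the projection of a nonvertical geodesic is a reparametrized geodesic of $\nabla^N$. Every initial direction occurs.

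For the last claim, note that $TM$ is hyperbolic, as in the previous proof. So $\nabla$ has no nonconstant complete geodesic $\gamma_v$, since $\Omega_v$ would be a nonconstant holomorphic map $\bC\ra TM$. The integral curves of a parallel vector field on a compact manifold are complete geodesics. Hence $\nabla$ has no nonzero parallel field, and $\xi/a$ is the only solution of $\nabla\xi_0=\Id$.

An affine equivalence therefore maps fibers to fibers. It induces a diffeomorphism of the bases that preserves unparametrized geodesics.
\end{proof}

Thus, up to equivalence, there are at least as many entire connections on $S^1\times N$ as there are real-analytic projective structures on $N$.

\subsection{Topological consequences}

\begin{cor}\label{C:topology}
Entire, and hence $\mathcal P$-complete, connections exist on:
\begin{enumerate}
\item[a)] $S^1\times N$ for every compact manifold $N$, and every closed Seifert $3$-manifold with coherently oriented fibers;
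\item[b)] compact $5$-manifolds with any prescribed finitely presented fundamental group;
\item[c)] compact, simply connected, rationally hyperbolic $5$-manifolds;
\item[d)] every homotopy sphere of odd dimension at least $5$ that bounds a parallelizable manifold, in particular all $28$ oriented homotopy $7$-spheres.
\end{enumerate}
In each case the connection can be chosen so that $TM$ is not biholomorphic to an algebraic variety.
\end{cor}

\begin{proof}
By Theorem~\ref{T:circle} it suffices to find fixed point free circle actions. This is clear in a).

For b), let $N_0$ be a closed oriented $4$-manifold with the given fundamental group, and let $N=N_0\#\bC P^2$. Take a circle bundle $M\ra N$ whose Euler class has value $1$ on a line in $\bC P^2$. Then $\pi_2(N)\ra\pi_1(S^1)$ is onto, so $\pi_1(M)\cong\pi_1(N_0)$.

For c), make the same construction with $N_0=\bC P^2\#\bC P^2$. The base is rationally hyperbolic because $b_2(N)=3$. Since $\pi_j(M)\cong\pi_j(N)$ for $j\ge3$, so is $M$.

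For d), Brieskorn \cite{Br66} showed that each such sphere is the link of a singularity $z_0^{k_0}+\dots+z_m^{k_m}=0$. With $d=k_0\cdots k_m$, the action $z_j\mapsto t^{d/k_j}z_j$, $|t|=1$, has no fixed point on the link.

Finally, $TM$ has nonconstant bounded holomorphic functions, which a connected algebraic variety does not.
\end{proof}

\begin{remarks}
By a theorem of Vey \cite{V70}, a convex domain without lines that has a compact affine quotient is a cone. This suggests that the word ``conical'' may be superfluous in Theorem~\ref{T:circle}~b). We do not know whether it is.
\end{remarks}

\section{Left invariant connections}\label{S:lie}

The canonical connection of every Lie group is $\mathcal P$-complete \cite[Sect.~7]{FSz26}, but it is often not entire. A different left invariant connection always is.

\begin{theorem}\label{T:lie}
Every real Lie group carries an entire, torsion free, left invariant connection.
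\end{theorem}

\begin{proof}
A left invariant connection is determined by a bilinear map on the Lie algebra $\mathfrak g$, and left translations preserve its ac-structure. So we may assume that the group $G$ is connected and simply connected.

\emph{Suppose that $G$ is not solvable.} Let $\mathfrak s\ne0$ be a Levi factor of $\mathfrak g$, with Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$. Choose $0\ne\xi\in\mathfrak k$. The compact semisimple Lie algebra $\mathfrak k\oplus i\mathfrak p$ acts on $\mathfrak g\otimes\bC$, and so it preserves a Hermitian inner product. The real part of this product restricts to an inner product on $\mathfrak g$ that is invariant under $Ad(\exp\rho\xi)$, $\rho\in\bR$. Scale it so that $|\xi|=1$, and let $g$ be the corresponding left invariant metric.

The flow of the left invariant field $\xi$ consists of the right translations by $\exp\rho\xi$, and these preserve $g$. With $D$ as in \eqref{E:D0} we are in case (L). The connections $\nabla^a$ are left invariant, and by Theorem~\ref{T:main} they are entire for large $a$.

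\emph{Suppose that $G$ is solvable.} Here it suffices to combine two known results. First, $G$ acts simply transitively on some simply connected nilpotent Lie group $H$ through a homomorphism $G\ra H\rtimes\operatorname{Aut}(H)$ \cite{De03}, \cite{Ba04}. Second, the canonical connection $\nabla_xy=\frac12[x,y]$ of $H$ is entire, because each $ad_x$ is nilpotent \cite[Theorem 0.5]{Sz04}. This connection is invariant under $H\rtimes\operatorname{Aut}(H)$. Its pull back by an orbit map $G\ra H$ is entire, torsion free and left invariant.
\end{proof}

For the noncompact simple groups, such as $SL(2,\bR)$, we know of no earlier example of an entire left invariant connection. By left invariance, the connections of Theorem~\ref{T:lie} descend to entire connections on $\Gamma\backslash G$ for every discrete subgroup $\Gamma$.

\section{Monodromy of the adapted complex structure}\label{S:monodromy}

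When a connection is not entire, one would like to continue its ac-structure to a maximal domain in $TM$. The following example shows that the continuation can be multivalued, even for a closed Riemannian surface.

For small $\delta>0$ put
\[
f(z)=z+\delta\log(2-\cos z),\qquad
k=\frac12\left(\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2\right).
\]
The functions $f'$ and $k$ are single valued, meromorphic and $2\pi$-periodic on $\bC$. On $\bR$ they are real-analytic, and $f'>0$. The functions $\phi=(f')^{-1/2}$ and $f\phi$ solve $Y''+kY=0$.

\begin{prop}\label{P:monodromy}
For small $\delta>0$, the ac-structure of the metric
\[
g=e^{2k(x)(\cos y-1)}dx^2+dy^2
\]
on $M=\bR^2/(2\pi\bZ)^2$ has the following property. It continues analytically, as a complex structure, along two curves in $TM$ that start at the same point of the zero section and have the same endpoint. The two continuations differ at that endpoint.
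\end{prop}

\begin{proof}
The curve $\gamma(t)=(t,0)$ is a unit speed geodesic, and the Gaussian curvature along it is $k(t)$. Its normal Jacobi fields are therefore spanned by $\phi\,\partial_y$ and $f\phi\,\partial_y$. Choose a real-analytic family $\gamma_\alpha$, $\alpha=(\alpha_1,\alpha_2)\in\bR^2$, of unit speed geodesics with $\gamma_0=\gamma$ and with these two variation fields. Then
\[
(\zeta,\alpha)\mapsto\Omega_{\dot\gamma_\alpha(0)}(\zeta)
\]
is a local coordinate system on $TM$ near each point with $\alpha=0$, $\im\zeta>0$. Near the zero section, the polar map is given in these coordinates by $(\zeta,\alpha)\mapsto\gamma_\alpha(\zeta)\in\bC^2$.

Let $z_0=i\operatorname{arcosh}2$. It is a simple zero of $2-\cos z$, and $\im z_0>1$. Let $\ell_+$ and $\ell_-$ be the paths that follow the segment $[0,z_0-i]$ and then the right, respectively the left, half of the circle $|z-z_0|=1$. Both end at $z_0+i$.

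On the segment, $\im f(z)=\im z$. On the half circles, $f$ tends to $z$ uniformly as $\delta\to0$, and $f'$ tends to $1$ uniformly on both paths. So for small $\delta$ the function $k$ is holomorphic near both paths, and $\im f>0$ along them except at $0$. The values $f_\pm$ reached by $f$ at the endpoint differ by $2\pi i\delta$.

Along either path the complex geodesic $\zeta\mapsto(\zeta,0)$ stays where $g$ is holomorphic and nondegenerate. So for small $\alpha$ the geodesics $\gamma_\alpha$, and with them the polar map, continue analytically along $\ell_\pm$. At $\alpha=0$ the differential of the polar map is
\[
\big(d\zeta,\ \phi(\zeta)(d\alpha_1+f(\zeta)\,d\alpha_2)\big).
\]
It is invertible, because $\phi\ne0$ and $\im f>0$. Hence the ac-structure continues along the curves $\Omega_{\dot\gamma(0)}\circ\ell_\pm$. At their common endpoint the $(1,0)$ forms are spanned by $d\zeta$ and $d\alpha_1+f_\pm\,d\alpha_2$. These two spaces are different.
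\end{proof}

\end{document}
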